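\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}[1]{\mathbb{P}\left(#1\right)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Simple Proofs of Tight Bounds for Finding Quasi-Identifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $\eps$-separation key filter problem of Hildebrant, Le, Ta and Vu. From a uniform sample of a data set of $n$ tuples with $m$ coordinates, one must accept every subset of coordinates that distinguishes all pairs of tuples, and reject every subset that misses more than an $\eps$ fraction of the pairs. With probability at least $1-\delta$, all the answers must be right. We give a short proof of their main theorem, in a stronger form:
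\begin{itemize}
\item $O(m/\sqrt{\eps})$ samples suffice for $\delta=e^{-m}$, with no condition on $n$.
\item $\Omega(m/\sqrt{\eps})$ samples are needed even when $\delta$ is a constant. This implies both of their lower bounds and closes the gap that they left open.
\end{itemize}
The original upper bound solves a constrained optimization problem by the Karush--Kuhn--Tucker conditions. Here the sample is split into two halves, and the analysis comes down to one chain of elementary inequalities.
\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
A few attributes of a table are often enough to tell almost all of its records apart. Such a set of attributes is called a quasi-identifier, and finding one is a basic task in privacy and data cleaning. Let the table have $m$ attributes, and let $\eps$ be the fraction of pairs of records that may remain confused. Motwani and Xu \cite{MX} showed that a sample of $O(m/\eps)$ pairs is enough for this task. Hildebrant, Le, Ta and Vu \cite{HLTV} reduced this to $O(m/\sqrt{\eps})$ records by comparing every sampled record with every other. Their algorithm has two lines, but its analysis takes several pages. The purpose of this paper is to give a short one.

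\paragraph{$\eps$-separation key filter.}
The data set is a list $X=(x_1,\ldots,x_n)$ of $n\ge2$ tuples in $U^m$. A subset $A\subseteq[m]$ \textbf{separates} a pair of tuples when their restrictions to $A$ differ. It is a \textbf{key} when it separates every pair, and it is \textbf{bad} when it leaves more than $\eps\binom n2$ pairs unseparated. A filter answers ``accept'' or ``reject'' to each $A$. It \textbf{succeeds} on $X$ if it accepts all keys and rejects all bad subsets. It has failure probability $\delta$ if, on every $X$, it succeeds with probability at least $1-\delta$.

\paragraph{Algorithms based on uniform sampling.}
Such an algorithm draws $r$ positions of $[n]$ uniformly, with or without replacement. It then computes its answers from the tuples at those positions and from its own random bits.

\paragraph{Main results and techniques.}
Theorem~1 of \cite{HLTV} assumes that $n\ge Km/\eps$ for a large constant $K$. For $\delta\le e^{-m}$, it determines the sample size to be $\Theta(m/\sqrt\eps)$, with query time $O(\frac{m|A|}{\sqrt\eps}\log\frac m\eps)$. For constant $\delta$, it gives the lower bound $\Omega(\sqrt{(\log m)/\eps})$. The following theorem contains all of these statements.

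\begin{theorem}[Main result]\label{thm:main}
Let $0<\eps\le1/2$ and $0<\delta<1$. For $\eps$-separation key filters based on uniform sampling, with failure probability $\delta$, the following hold.
\begin{itemize}
\item[(a)] For every $n$, it suffices to take $2\lceil 3(m+\ln\frac1\delta)/\sqrt\eps\,\rceil$ samples. For $\delta=e^{-m}$ this is $O(m/\sqrt\eps)$, and a query $A$ takes time $O(\frac{m|A|}{\sqrt\eps}\log\frac m\eps)$.
\item[(b)] If $n\ge10m/\sqrt\eps$ and $m\ge2/(1-\delta)$, at least $(1-\delta)^2m/(168\sqrt\eps)$ samples are needed.
\item[(c)] If $n\ge10m/\sqrt\eps$ and $\delta\le1/e$ (in particular, if $\delta\le e^{-m}$), at least $m/(500\sqrt\eps)$ samples are needed, for every $m\ge1$.
\end{itemize}
\end{theorem}

So the sample complexity is $\Theta(m/\sqrt\eps)$ for constant $\delta$ as well, which answers the open question of \cite{HLTV}. Part (b) needs some condition on $m$ when $\delta$ is close to $1$, because an algorithm could guess all $2^m$ answers.

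The upper bound is a birthday problem with unequal classes. The proof in \cite{HLTV} relaxes the class sizes to real numbers and shows, by the Karush--Kuhn--Tucker conditions, that the worst case has at most two nonzero sizes. It then combines a Chernoff bound, the uniform birthday bound, and a comparison between sampling with and without replacement. We do not look for a worst case. If the first half of the sample has no collision, then its members rule out \emph{disjoint} sets of tuples for the second half. The chance of avoiding these sets is bounded by a product with one factor per member, and the mean of that product is easy to bound.

For the lower bounds, \cite{HLTV} analyzes one particular algorithm on two different data sets. We use one family of data sets and Markov's inequality, and the argument applies to every algorithm based on uniform sampling.

\paragraph{Related work.}
Sampling tuples to detect approximate keys and dependencies goes back at least to Kivinen and Mannila \cite{KM}. Tran \cite{Tran} recently considered the different goal of exactly recovering all minimal sufficient attribute sets from a sample. We know of no later proof of the theorem of \cite{HLTV}. That paper also has results on non-separation estimation, a separate problem that we do not consider.

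The order of magnitude in our birthday bound (Lemma~\ref{lem:birthday}) is not new, and the literature offers other routes to it. One route first obtains a collision with constant probability and then repeats the experiment. The first step can use Wiener's bounds on the expected collision time \cite{Wiener}, or a second moment computation of the kind used in \cite{GR,ABDFS}. Another route starts from the Poisson embedding of the birthday problem \cite{CP}; it requires estimating a product over the classes and then returning to a sample of fixed size. Skorski \cite{Skorski} gives two-sided concentration for the number of collisions by way of higher moments. Our contribution is a direct proof. It works with the actual sample and gives the exponential tail in one step, with no variance computation, repetition, or change of sampling model.

Revealing a sample in two rounds is a standard device, and Maclaurin's inequality is the usual tool for showing that uniform birthdays collide least often. We take the algorithm, its clique formulation, the union bound, and the query procedure from \cite{HLTV}. Our lower bound adapts the scheme of Ehrenfeucht, Haussler, Kearns and Valiant \cite{EHKV} from learning theory, which hides independent labels in many rare parts of the input. Making a subset bad through a single class of about $\sqrt\eps n$ tuples is the idea of \cite[Lemma~4]{HLTV}.

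\paragraph{Preliminaries.}
We use one classical inequality \cite[Theorem~52]{HLP}. Its short proof is included in Appendix~\ref{app:proofs}.

\begin{theorem}[Maclaurin's inequality]\label{thm:mac}
Let $w_1,\ldots,w_n\ge0$ have average $\mu$, and let $1\le k\le n$. For a uniformly random $k$-element subset $S$ of $[n]$, we have $\E\prod_{v\in S}w_v\le\mu^k$.
\end{theorem}

\emph{Notation and assumptions.} We follow \cite{HLTV} in assuming that $U$ is totally ordered and that a comparison takes constant time. The universe is otherwise unrestricted, and our hard instances use $U=\{0,1,\ldots,n\}$. The condition $\eps\le1/2$ is also needed for the construction in \cite[Lemma~4]{HLTV}.

\paragraph{Organization.}
Sections~\ref{sec:upper}, \ref{sec:const} and \ref{sec:small} prove parts (a), (b) and (c) of Theorem~\ref{thm:main}, respectively.

\section{Upper and Lower Bounds for $\eps$-Separation Key Filter}

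\subsection{A Short Proof of the Upper Bound}\label{sec:upper}

\paragraph{Algorithm.}
We analyze the algorithm of \cite{HLTV}, with $k=\lceil3(m+\ln\frac1\delta)/\sqrt\eps\,\rceil$.

\begin{algorithm}[H]
\caption{The filter of \cite{HLTV}}
\begin{algorithmic}[1]
\State Store $\min(2k,n)$ tuples, drawn uniformly without replacement.
\State On query $A$, reject if two stored tuples agree on $A$, and accept otherwise.
\end{algorithmic}
\end{algorithm}

Keys are always accepted. If the whole data set is stored, bad subsets are always rejected, so we may assume that $2k\le n$.

\paragraph{Analysis.}
Let $G_A$ be the graph on $[n]$ whose edges are the pairs that $A$ does not separate. Agreement on $A$ is an equivalence relation, so $G_A$ is a disjoint union of cliques. The algorithm accepts $A$ exactly when the sample spans no edge of $G_A$.

\begin{lemma}\label{lem:birthday}
Let $G$ be a disjoint union of cliques on $n$ vertices whose degrees sum to $(\sigma n)^2$, where $\sigma>0$. If $1/\sigma\le k\le n/2$, then a uniformly random set of $2k$ vertices spans no edge with probability at most $e^{-\sigma k/2}$.
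\end{lemma}

\begin{proof}
The clique of a vertex $v$ contributes at least $\deg(v)^2$ to the degree sum, so $\deg(v)\le\sigma n$. Hence the numbers $y_v=\deg(v)/(\sigma n)$ lie in $[0,1]$, and their average is $\sigma$.

Draw a set $S$ of $k$ vertices, and then a set $T$ of $k$ further vertices. Suppose that $S$ spans no edge. Its vertices then lie in different cliques, so their neighborhoods are disjoint from one another and from $S$. The union $N$ of these neighborhoods has size $\sigma n\sum_{v\in S}y_v$, and $S\cup T$ spans an edge unless $T$ misses $N$. Until $N$ is hit, each draw of $T$ hits it with probability at least $|N|/n$. Therefore
\[
\prob{S\cup T\text{ spans no edge}\mid S}
\le\Bigl(1-\frac{|N|}{n}\Bigr)^{k}
\le\prod_{v\in S}e^{-\sigma k y_v}
\le\prod_{v\in S}\Bigl(1-\frac{y_v}{2}\Bigr),
\]
where the last step uses $\sigma k\ge1$ and $e^{-y}\le1-y/2$ for $y\in[0,1]$. The final bound also holds when $S$ spans an edge, since the probability is then $0$. By Theorem~\ref{thm:mac}, its expectation over $S$ is at most $(1-\sigma/2)^k\le e^{-\sigma k/2}$.
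\end{proof}

\paragraph{Putting it all together.}
If $A$ is bad, the degrees of $G_A$ sum to more than $\eps n(n-1)\ge\eps n^2/2$. Thus $\sigma>\sqrt{\eps/2}$, and $\sigma k\ge2(m+\ln\frac1\delta)\ge1$. By Lemma~\ref{lem:birthday}, $A$ is accepted with probability at most $\delta e^{-m}$. There are at most $2^m$ bad subsets, so the filter fails with probability at most $\delta(2/e)^m\le\delta$.

\paragraph{Query time.}
Sort the stored tuples lexicographically on $A$ and compare consecutive ones. This takes time $O(|A|\,k\log k)$, which is $O(\frac{m|A|}{\sqrt\eps}\log\frac m\eps)$ when $\delta=e^{-m}$. Part (a) follows.

\subsection{A lower bound $\Omega(m/\sqrt\eps)$ for constant failure probability}\label{sec:const}

We hide the coordinates of a key in small groups of tuples, one coordinate per group. A filter must locate this key approximately, which it cannot do if it misses most of the groups.

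\begin{lemma}\label{lem:lower}
Let $\eps\le1/2$ and $n\ge10m/\sqrt\eps$, and let $q$ be an integer with $2\le q\le m$. For every algorithm that uses $r$ uniform samples, there is a data set on which it succeeds with probability at most
\[
\frac1q+\frac{28\,q\,r\sqrt\eps}{m}.
\]
\end{lemma}

\begin{proof}
Put $d=\lfloor m/q\rfloor\ge m/(2q)$ and $h=\sqrt\eps n\ge10m$. Fix $d$ disjoint \emph{groups} of positions in $[n]$, each of size $\lceil1.25h/d\rceil$. Their total size is at most $1.25h+d\le1.4h\le n$. Label $qd$ of the coordinates by the pairs $(j,c)\in[d]\times\mathbb Z_q$.

For $b\in\mathbb Z_q^d$, define a data set $X_b$ as follows. If $i$ is in group $j$, then $x_i$ has the value $i$ in coordinate $(j,b_j)$ and $0$ elsewhere. If $i$ is in no group, then $x_i=(i,\ldots,i)$. Let $A_b=\{(j,b_j):j\in[d]\}$. We need two properties.
\begin{enumerate}
\item $A_b$ is a key of $X_b$. Indeed, the largest entry of $x_i$ on $A_b$ is $i$.
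\item If $a$ and $b$ differ in at least $0.9d$ entries, then $A_a$ is bad for $X_b$. Indeed, all tuples of a group $j$ with $a_j\ne b_j$ vanish on $A_a$. There are at least $0.9\cdot1.25h\ge h+1$ such tuples, and they form at least $h(h+1)/2>\eps\binom n2$ unseparated pairs.
\end{enumerate}

Choose $b$ uniformly at random and run the algorithm on $X_b$. The expected number of samples that land in the groups is at most $1.4r\sqrt\eps$. By Markov's inequality, more than $0.1d$ groups are hit with probability at most $14r\sqrt\eps/d\le28qr\sqrt\eps/m$.

Now fix all random bits of the algorithm, and fix sampled positions that hit at most $0.1d$ groups. These choices are independent of $b$. Let $u\in\{0,1\}^d$ be the indicator vector of the missed groups, and partition $\mathbb Z_q^d$ into classes $\{b,b+u,\ldots,b+(q-1)u\}$ of size $q$. All members of a class produce the same sample, and hence the same answers. Any two of them differ in at least $0.9d$ entries. If the algorithm succeeds on a member $a$, then it accepts $A_a$, which is bad for every other member. So it succeeds for at most a $1/q$ fraction of the vectors $b$.

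The stated bound therefore holds on average over $b$, and so it holds for some $b$.
\end{proof}

To obtain part (b), take $q=\lceil2/(1-\delta)\rceil$. Then $q\le m$ and $q\le3/(1-\delta)$. A success probability of $1-\delta$ requires $28qr\sqrt\eps/m\ge(1-\delta)/2$, which gives $r\ge(1-\delta)^2m/(168\sqrt\eps)$.

\subsection{A lower bound $\Omega(m/\sqrt\eps)$ for $e^{-m}$ failure probability}\label{sec:small}

Let $\delta\le1/e$. For $m\ge2$, Lemma~\ref{lem:lower} with $q=2$ gives
\[
r\ge\Bigl(\frac12-\frac1e\Bigr)\frac{m}{56\sqrt\eps}\ge\frac{m}{500\sqrt\eps}.
\]
For $m=1$, compare the list $(1,\ldots,n)$ with the list obtained by setting its first $\lceil\sqrt\eps n\rceil+1\le1.2\sqrt\eps n$ entries to $0$. The only coordinate is a key of the first list and is bad for the second. With probability at least $1-1.2r\sqrt\eps$ the sample misses the changed entries, and then the algorithm fails on one of the two lists. Hence $2\delta\ge1-1.2r\sqrt\eps$, so $r\ge1/(5\sqrt\eps)$. This proves part (c) and completes the proof of Theorem~\ref{thm:main}.

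\begin{thebibliography}{99}

\bibitem{ABDFS}
Scott Aaronson, Salman Beigi, Andrew Drucker, Bill Fefferman, and Peter Shor.
The power of unentanglement.
\emph{Theory of Computing}, 5:1--42, 2009. arXiv:0804.0802.

\bibitem{CP}
Michael Camarri and Jim Pitman.
Limit distributions and random trees derived from the birthday problem with unequal probabilities.
\emph{Electronic Journal of Probability}, 5, 2000.

\bibitem{EHKV}
Andrzej Ehrenfeucht, David Haussler, Michael Kearns, and Leslie Valiant.
A general lower bound on the number of examples needed for learning.
\emph{Information and Computation}, 82(3):247--261, 1989.

\bibitem{GR}
Oded Goldreich and Dana Ron.
On testing expansion in bounded-degree graphs.
ECCC Report TR00-020, 2000.

\bibitem{HLP}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya.
\emph{Inequalities}. Cambridge University Press, second edition, 1952.

\bibitem{HLTV}
Ryan Hildebrant, Quoc-Tung Le, Duy-Hoang Ta, and Hoa~T. Vu.
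Towards better bounds for finding quasi-identifiers.
In \emph{PODS}, 2023. arXiv:2211.13882.

\bibitem{KM}
Jyrki Kivinen and Heikki Mannila.
Approximate inference of functional dependencies from relations.
\emph{Theoretical Computer Science}, 149(1):129--149, 1995.

\bibitem{MX}
Rajeev Motwani and Ying Xu.
Efficient algorithms for masking and finding quasi-identifiers.
Technical report, 2008.

\bibitem{Skorski}
Maciej Skorski.
Concentration bounds for the collision estimator.
arXiv:2006.07366, 2020.

\bibitem{Tran}
Thanh Dai Tran.
Recovering the reduct family and the core from random samples: minimax rates and an unbounded separation.
arXiv:2611.38610, 2026.

\bibitem{Wiener}
Michael~J. Wiener.
Bounds on birthday attack times.
Cryptology ePrint Archive, Paper 2005/318, 2005.

\end{thebibliography}

\appendix

\section{Omitted Proofs}\label{app:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:mac}]
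Let $W_1,\ldots,W_n$ be the numbers $w_1,\ldots,w_n$ in uniformly random order, and put $M_j=\E[W_1\cdots W_j]$. For $1\le j<n$, symmetry gives
\[
\E[W_1^2W_2\cdots W_j]=\E\Bigl[\frac{W_1^2+W_{j+1}^2}{2}\,W_2\cdots W_j\Bigr]\ge M_{j+1}.
\]
Since $\mu=\frac1n\sum_iW_i$ for every order,
\[
\mu M_j=\frac jn\,\E[W_1^2W_2\cdots W_j]+\frac{n-j}{n}\,M_{j+1}\ge M_{j+1}.
\]
As $M_1=\mu$, we conclude that $M_k\le\mu^k$.
\end{proof}

\end{document}
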